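# Geometrical control of topology in orbital angular momentum chains of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the shape of a planar chain of orbital angular momentum (OAM) modes controls its topology, without assuming periodicity. A matrix inequality involving only the two bonds at each site fixes the winding number, the number of edge states and a lower bound on the gap. For two circulations per site the bound is optimal: it gives the exact smallest gap among all chains whose angles and couplings lie within given tolerances. The critical angle of the zigzag chain is thereby replaced by two angles, outside of which the phase is the same for every shape. Between them, the sequence of left and right turns alone can change the phase. We also obtain the phase diagram for Cauchy-distributed angles in closed form, and show that, with $N$ modes per site, one angle can change the winding number by $\lfloor N/2\rfloor$ instead of by one.

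## I. Introduction

The edge states of topological insulators are attractive because they tolerate imperfections [1]. Using them requires a way to select the phase and an estimate of how much imperfection it tolerates. Lattices of OAM modes provide the first, since their hopping phases are set by the directions of the bonds [2,3].

Zhai *et al.* [4] recently showed that the angle of a periodic zigzag chain of $l=1$ modes drives a transition between two adjacent values of the winding number $W\in\{0,-1,-2\}$, and computed the critical angle. The same Hamiltonian describes zigzag chains of dipolar and $p$-orbital resonators [5–7], for which the threshold at equal spacing was found in Ref. [6]. Lin *et al.* [8] obtained the three phases at staggered spacing and found numerically that angular disorder induces transitions between them. For disordered chiral chains in general, Graf and Shapiro [9] expressed the invariant through Lyapunov exponents, which must then be computed for each model. These works give neither an explicit criterion for a chain of general shape nor a bound on its gap.

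In this work we provide both and prove that they are optimal. We also solve a disordered version of the model exactly, and remove the restriction to two adjacent phases by using larger mode groups. Earlier routes to many edge states use longer-range hopping [10] or a multimode interface site [11].

Our gap argument is in the spirit of the Weaire–Thorpe theorem for amorphous semiconductors [12]. The disorder average uses the analyticity idea of Lloyd [13] and of the Herman–Avila–Bochi formula [14].

Section II introduces the model, and Section III states the local criterion and its optimality. Section IV treats four applications, Section V evaluates them for waveguides, and Section VI concludes. The longer derivations are in the Appendices.

## II. Physical system

Each site $s$ of a planar chain carries two OAM states of charge $\pm l$, with amplitudes $\psi_s\in\mathbb C^2$. Bond $b$ joins sites $b$ and $b+1$ and points along the angle $\theta_b$. The nearest-neighbor Hamiltonian is

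$$
(H\psi)_s=T_{s-1}\psi_{s-1}+T_s\psi_{s+1},\tag{1}
$$

$$
T_b=J_{2,b}+J_{3,b}\,\sigma(\theta_b),\qquad 
\sigma(\theta)=\begin{pmatrix}0&e^{-2il\theta}\\ e^{2il\theta}&0\end{pmatrix}.\tag{2}
$$

The couplings $J_2$ and $J_3$ preserve and reverse the circulation, respectively. We take them nonnegative. This loses no generality, since the overall sign of a bond can be gauged away and a shift of $\theta_b$ by $\pi/2l$ reverses the sign of $J_3$.

Odd and even sites form sublattices $A$ and $B$. Odd bonds are intracell, and even bonds are intercell and carry a prime. The turn at site $s$ is $\phi_s=\theta_s-\theta_{s-1}$.

The model of Ref. [4] is the zigzag $\phi_s=(-1)^s\phi$ with $l=1$ and two-periodic couplings. The off-diagonal Bloch block of a zigzag is $T+zT'$, with $z=e^{-ik}$, and its determinant is

$$
f(z)=(J_2+J_2'z)^2-J_3^2-2J_3J_3'z\cos 2l\phi-J_3'^2z^2 .\tag{3}
$$

When $f$ has no zero on the unit circle, $-W$ is the number of its zeros in the unit disk.

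Different shapes are related by an exact transformation. Apply the unitary $\sigma(\theta_b)$ to all sites $s>b$. This replaces $T_b$ by $T_b\sigma(\theta_b)=J_{3,b}+J_{2,b}\sigma(\theta_b)$. On each later bond $c$, it replaces $\sigma(\theta_c)$ by $\sigma(2\theta_b-\theta_c)$, so all later turns are reversed. The step can be repeated for any set of bonds, working outward from a reference site (to its left, one transforms the sites $s\le b$).

Call a bond *cis* if the turns at its two ends have the same sign, and *trans* otherwise. We have shown the following.

**Mirror rule.** *A cis bond with couplings $(J_2,J_3)$ is equivalent to a trans bond with couplings $(J_3,J_2)$. The equivalence is a site-diagonal unitary, so it preserves the spectrum and the intensity at each site.*

## III. Topological invariant and energy gap

For a general chain we define $W=n_B-n_A$, where $n_{A}$ and $n_B$ count the normalizable zero modes of the half-infinite chain $s\geq1$ on each sublattice. For a gapped periodic chain this is the winding number above. For invertible hoppings it also agrees with the real-space bulk invariant whenever $E=0$ lies in a spectral or mobility gap [9].

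We state the criterion for $N$ modes per site and any Hermitian $T_b$ in Eq. (1), with $\|T_b\|\le t_{\max}$. Let $e_{b,m}$ be orthonormal eigenvectors of $T_b$, which we call channels, and let $t_{b,m}$ be their eigenvalues. Label $w$ channels of every even bond and $N-w$ channels of every odd bond as *strong*, and the rest as *weak*. The labeling is free. Define

$$
G_b=\sum_{m\ \rm strong}|t_{b,m}|\,e_{b,m}e_{b,m}^\dagger-\sum_{m\ \rm weak}|t_{b,m}|\,e_{b,m}e_{b,m}^\dagger .\tag{4}
$$

**Result 1 (local criterion).** *Suppose that, for some $\Delta>0$,*

$$
G_{s-1}+G_s\ge\Delta\tag{5}
$$

*at every site with two neighbors. Choose $\lambda>0$ with $2t_{\max}\sinh\lambda<\Delta$, and set $K=1+t_{\max}e^\lambda/(\Delta-2t_{\max}\sinh\lambda)$. Then:*

1. *The infinite chain has no spectrum in $(-\Delta,\Delta)$.*
2. *The spectrum of the half-infinite chain in this interval consists of exactly $w$ zero modes, all on $A$, so $W=-w$. They obey $\|\psi_s\|\le Ke^{-\lambda(s-1)}\|\psi\|$.*
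3. *An open chain $s=1,\dots,M$, with $M\ge4$ even, has at most $2w$ levels in this interval. It has at least $2w$ levels with $|E|\le t_{\max}Ke^{-\lambda(M-2)}$.*

The proof is in Appendix A. It uses no periodicity or statistical assumption.

For the OAM doublet, write $u=\max(J_2,J_3)$ and $v=\min(J_2,J_3)$ on each bond. The possible matrices $G_b$ are $\pm(u+v\sigma)$, when both channels have the same label, and $\pm(v+u\sigma)$ otherwise. The eigenvalues of $x\sigma(\theta)+y\sigma(\theta+\phi)$ are $\pm|x+ye^{2il\phi}|$. The lowest eigenvalue in Eq. (5) therefore gives four *margins* at a site with turn $\phi$:

$$
\begin{aligned}
\Delta_0&=u-u'-|v-v'e^{2il\phi}|, &&W=0,\\
\Delta_1&=v+v'-|u+u'e^{2il\phi}|, &&W=-1,\\
\tilde\Delta_1&=|v-v'|-|u-u'e^{2il\phi}|, &&W=-1,\\
\Delta_2&=u'-u-|v-v'e^{2il\phi}|, &&W=-2.
\end{aligned}\tag{6}
$$

These margins contain the complete answer. Let $\mathcal P$ be a compact connected set of values of $(J_2,J_3,J_2',J_3',|\phi|)$, such as a box of fabrication tolerances. Call an infinite chain *admissible* if, at every site, the two adjacent bonds and the turn give a point of $\mathcal P$. The signs of the turns are unrestricted.

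**Result 2 (exact worst-case gap).** *The minimum, over all admissible chains, of the distance from $E=0$ to the spectrum is*

$$
\Delta_*=\max\Big\{0,\ \min_{\mathcal P}\Delta_0,\ \min_{\mathcal P}\Delta_1,\ \min_{\mathcal P}\tilde\Delta_1,\ \min_{\mathcal P}\Delta_2\Big\}.\tag{7}
$$

*If $\Delta_*>0$, every admissible chain has the winding number listed in Eq. (6) for the positive margin.*

Thus a phase is gapped for all shapes if and only if one margin is positive throughout $\mathcal P$. The proof is in Appendix B.

The guarantee applies in particular to self-avoiding chains. Its optimality refers to all turn sequences, some of which cannot be drawn in the plane without overlaps. However, when $J_3>J_2$ and $J_3'>J_2'$, as for waveguides [4] and dipoles [8], the bound $\Delta_1$ is attained by the zigzag itself.

## IV. Analytical results

In subsections A–C the couplings are two-periodic and positive.

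### A. Two critical angles

Assume $|u-u'|\ge|v-v'|$, which holds when both channel amplitudes $u\pm v$ decrease with distance. Then $\tilde\Delta_1\le0$, and the other margins define two angles:

$$
\sin^2 l\phi_-=\frac{(u-u')^2-(v-v')^2}{4vv'},\qquad 
\sin^2 l\phi_+=\frac{(u+u')^2-(v+v')^2}{4uu'}.\tag{8}
$$

Both right-hand sides exceed one exactly when $|u-u'|>v+v'$. In that case no shape changes the phase. Otherwise $\phi_-\le\phi_+$, and Result 2 gives three regimes:

- If $\sup_s\sin^2l\phi_s<\sin^2l\phi_-$, every shape is gapped, with $W=0$ for $u>u'$ and $W=-2$ for $u<u'$.
- If $\inf_s\sin^2l\phi_s>\sin^2l\phi_+$, every shape is gapped, with $W=-1$.
- If $|\phi_s|=\phi$ is constant and $\phi_-\le\phi\le\phi_+$, some sequence of left and right turns closes the gap.

The critical angle of Ref. [4] is $\phi_+$ when $J_3>J_2$ on both bonds, and $\phi_-$ when $J_2>J_3$ on both. In each case it controls one of the two phases for all shapes. The other phase requires the second angle, which does not appear in the zigzag spectrum.

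For equal spacing and $J_3\ge J_2$, a positive value of

$$
\Delta=2\Big(J_2-J_3\sup_s|\cos l\phi_s|\Big)\tag{9}
$$

guarantees $W=-1$ and a gap $(-\Delta,\Delta)$. In the long-distance limit $J_2=J_3$, this covers every chain whose $|\cos l\phi_s|$ stays bounded away from one.

### B. Transitions at fixed angles and distances

Consider the armchair chain, with turns $+\phi,+\phi,-\phi,-\phi,\dots$ and cis intercell bonds. It is self-avoiding for $\phi<\pi/2$. By the mirror rule it is equivalent to a zigzag with $J_2'\leftrightarrow J_3'$.

A real quadratic has one zero inside the unit circle and none on it exactly when $f(1)f(-1)<0$. By Eq. (3), the armchair therefore has $W=-1$ if and only if

$$
2\,|J_2J_3'-J_3J_2'\cos2l\phi|>|J_2^2-J_3^2+J_3'^2-J_2'^2| .\tag{10}
$$

At equal spacing this reads $4J_2J_3\sin^2l\phi>0$. The armchair is thus gapped and topological for an arbitrarily small bend, whereas the zigzag with $J_3>J_2$ is gapless up to $\phi_+$.

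At staggered spacing, two chains with identical bond lengths and bend angles can be in different gapped phases (Section V). A dependence of topology on cis and trans structure has been discussed for polyacene ladders [15]. Here the bond graph is the same for both chains.

### C. Random angles

When no margin stays positive, the phase depends on the statistics of the turns. It can be found exactly for Cauchy noise. Let $J_3>J_2$ and $J_3'>J_2'$, and let $\epsilon_s$ be independent with density $\Gamma/[\pi(\epsilon^2+\Gamma^2)]$. We treat two ensembles:

- Random turns, $\phi_s=(-1)^s(\phi+\epsilon_s)$, for which we set $g=2l\Gamma$.
- Random bond directions, $\theta_b=(-1)^b(\phi/2+\epsilon_b)$, for which we set $g=4l\Gamma$.

Define $q=J_3^2-J_2^2$, $q'=J_3'^2-J_2'^2$, and

$$
C=\frac{J_3J_3'}{\sqrt{qq'}},\qquad S=\frac{J_2J_2'}{\sqrt{qq'}},\qquad \delta=\frac12\ln\frac q{q'} .
$$

**Result 3.** *The zero-energy Lyapunov exponents per cell are $\delta\pm\gamma$, where*

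$$
\gamma=|\mathrm{Re}\,y|-g,\qquad \cosh y=C\cosh(g-2il\phi)-S .\tag{11}
$$

*For $g>0$, almost surely $W=-1$ if*

$$
F\equiv\left[\frac{C\cosh g\cos2l\phi-S}{\cosh(g+|\delta|)}\right]^2+\left[\frac{C\sinh g\sin2l\phi}{\sinh(g+|\delta|)}\right]^2>1 .\tag{12}
$$

*If $F<1$, almost surely $W=0$ for $\delta>0$ and $W=-2$ for $\delta<0$.*

The derivation is in Appendix C.

At equal spacing, $\delta=0$ and $C-S=1$, so $F\ge(C-S/\cosh g)^2>1$. Any nonzero disorder then gives $W=-1$ at every mean angle. This proves, for Cauchy noise, the behavior seen numerically for box-distributed noise in Ref. [8].

At staggered spacing the transition can be reentrant. For $\delta\ne0$, at $\phi=\phi_+$ and $g=0$, we have $F=1$ and $\partial_gF=-2\tanh|\delta|<0$. For $g\to\infty$, $F\to C^2e^{-2|\delta|}$, which exceeds one when $J_3J_3'>\max(q,q')$. Under this condition, and for $\phi$ slightly above $\phi_+$, increasing disorder first destroys the $W=-1$ phase and then restores it.

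### D. Large winding numbers

Let each site carry the $n$th mode group of a parabolic-index waveguide or harmonic trap. It has $N=n+1$ states, with charges $-n,-n+2,\dots,n$. We take the hopping diagonal in the Hermite–Gauss basis aligned with the bond. The mode with $m$ nodes along the bond has amplitude $t_m$ on intracell bonds and $\rho t_m$ on intercell bonds. Assume

$$
0<|t_0|<\dots<|t_n|,\qquad 0<\rho<1,\qquad \rho|t_{n-m}|>|t_m|\ \ \text{for } m<n/2 .
$$

At zero turn, label all intracell channels strong. Then Eq. (5) holds with $w=0$ and $\Delta=(1-\rho)|t_0|$.

At a turn of $\pm\pi/2$, channel $m$ of one bond is channel $n-m$ of the next. Label as strong the intracell channels with $m\ge n/2$ and the intercell channels with $m>n/2$. Then $G_{s-1}+G_s$ is diagonal, with positive entries $\rho|t_{n-m}|-|t_m|$ for $m<n/2$ and $|t_m|-\rho|t_{n-m}|$ otherwise.

Both inequalities are strict, so they persist on open windows of angles. Hence *all shapes with sufficiently small turns have $W=0$, and all shapes with turns sufficiently close to $\pm\pi/2$ have $W=-\lfloor N/2\rfloor$.*

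The intermediate steps are solvable for the model law $t_m=t_0(-\kappa)^m$, with $\kappa>1$. The mode group is the $n$th symmetric power of the $l=1$ doublet. Up to a scalar, $T_b$ is then the symmetric power of Eq. (2) with $J_2=(\kappa-1)/2$ and $J_3=(\kappa+1)/2$.

If a $2\times2$ matrix has singular values $x^{\pm1}$, its symmetric power has singular values $x^\nu$, with $\nu=n,n-2,\dots,-n$. The Lyapunov exponents are therefore $-\ln\rho+\nu\gamma$. Here $\gamma$ is the exponent of the equally spaced $l=1$ chain of the same shape, and $-W$ counts the negative exponents.

For the zigzag, Eq. (11) at $g=0$ gives

$$
\cosh\frac{\gamma}{2}=\max\left\{1,\ \frac{(\kappa+1)\sin\phi}{2\sqrt\kappa}\right\}.
$$

If $1/\kappa<\rho<1$, then $W$ passes through every value $0,-1,\dots,-\lfloor N/2\rfloor$ as $\phi$ grows from $0$ to $\pi/2$. The critical angles are

$$
\sin\phi^{(\nu)}=\frac{2\sqrt\kappa}{\kappa+1}\cosh\frac{\ln\rho}{2\nu},\qquad \nu=n,n-2,\dots>0 .\tag{13}
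$$

The geometric law is an idealization. Each plateau is gapped, however, so it survives sufficiently small changes of the $t_m$.

## V. Implementation proposal

We evaluate the formulas for the $l=1$ waveguide couplings quoted in Ref. [4]. No simulations are involved.

For a uniform spacing of 12 μm, $J_3\simeq1.44J_2$ and $\phi_+\simeq46^\circ$. Any array with turns between $60^\circ$ and $90^\circ$, in any order and with either sign, has $W=-1$ and $\Delta\ge0.56J_2$.

For alternating spacings of 13 and 12 μm, $(J_2,J_3,J_2',J_3')\simeq(1,1.41,1.57,2.26)J$. Equations (8) and (10) give:

| Bend angle | Zigzag | Armchair | Arbitrary turn signs |
|---|---|---|---|
| $0$ to $14.6^\circ$ | $-2$ | $-2$ | $-2$ |
| $14.6^\circ$ to $24.8^\circ$ | $-2$ | $-2$ | depends on shape |
| $24.8^\circ$ to $47.2^\circ$ | $-2$ | $-1$ | depends on shape |
| $47.2^\circ$ to $90^\circ$ | $-1$ | $-1$ | $-1$ |

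A direct test is to write two long arrays with $\phi=3\pi/16$ and the same spacings. The zigzag should show four edge states per polarization, and the armchair two.

Detunings and longer-range couplings add a Hermitian term $V$, which moves each level by at most $\|V\|$. Whenever Result 1 applies, the edge levels of a long chain remain separated from the bulk if $2\|V\|<\Delta$. The Cauchy ensembles contain rare sharp folds, where such terms are large, so Result 3 is a statement about the nearest-neighbor model.

## VI. Conclusions

We have extended the geometrical control of topology from the periodic zigzag to OAM chains of arbitrary shape. A single-site inequality fixes the phase, and for two circulations it gives the exact worst-case gap. Between the two resulting critical angles, the order of the turns becomes a further control parameter. The Cauchy-disordered chain is exactly solvable, and larger mode groups give arbitrarily many edge states with nearest-neighbor hopping alone. The exact worst-case gap for $N>2$, and its optimum within self-avoiding chains in the cases where the zigzag is not extremal, remain open.

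## Appendix A: Derivation of the local criterion

*Two consequences of Eq. (5).* First, the $N$ strong vectors of the two bonds at an interior site form a basis. Indeed, a vector $x$ orthogonal to all of them has $x^\dagger(G_{s-1}+G_s)x\le0$, so $x=0$.

Second, every strong channel has $|t_{b,m}|\ge\Delta$. To see this, note that $G_b\ge\Delta$ on the weak subspace of a neighboring bond. The dimension of that subspace equals the number of strong channels of $b$, so the min–max principle gives the claim.

*Basic inequality.* Let $\mathcal Y$ be the space of states whose component at each end site lies in the strong subspace of the end bond. Let $P$ be the orthogonal projector onto $\mathcal Y$. Each end removes $w$ dimensions, and $P=1$ for the infinite chain.

Put $x_{b,m}=e_{b,m}^\dagger\psi_b$ and $y_{b,m}=e_{b,m}^\dagger\psi_{b+1}$. By the first observation, the values of $x$ and $y$ on the strong channels are independent coordinates at each site for states in $\mathcal Y$. Any finitely supported $\psi\in\mathcal Y$ thus splits as $\psi^++\psi^-$, with $\psi^\pm\in\mathcal Y$ finitely supported and $y=\pm\,\mathrm{sgn}(t)\,x$ on every strong channel.

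A channel contributes $\pm2t\,\mathrm{Re}(x^*y)$ to $\pm\langle\psi^\pm,H\psi^\pm\rangle$. This equals $|t|(|x|^2+|y|^2)$ for a strong channel, and is at least $-|t|(|x|^2+|y|^2)$ for a weak one. Summing over channels,

$$
\pm\langle\psi^\pm,H\psi^\pm\rangle\ge\sum_b\Big(\psi_b^{\pm\dagger}G_b\psi^\pm_b+\psi_{b+1}^{\pm\dagger}G_b\psi^\pm_{b+1}\Big)\ge\Delta\|\psi^\pm\|^2 .\tag{A1}
$$

The last step uses Eq. (5) at interior sites and the second observation at end sites.

Set $\tilde\psi=\psi^+-\psi^-\in\mathcal Y$. The cross terms in $\langle\tilde\psi,H\psi\rangle$ have zero real part, so

$$
\mathrm{Re}\langle\tilde\psi,H\psi\rangle\ge\Delta\big(\|\psi^+\|^2+\|\psi^-\|^2\big)=\tfrac\Delta2\big(\|\tilde\psi\|^2+\|\psi\|^2\big)\ge\Delta\|\tilde\psi\|\,\|\psi\| .
$$

This also shows that $\tilde\psi\ne0$ when $\psi\ne0$. By the Cauchy–Schwarz inequality and density,

$$
\|PH\psi\|\ge\Delta\|\psi\|\qquad\text{for all }\psi\in\mathcal Y.\tag{A2}
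$$

*Counting levels.* A nonzero vector in the spectral subspace of $(-\Delta,\Delta)$ obeys $\|H\psi\|<\Delta\|\psi\|$, so it cannot lie in $\mathcal Y$. That subspace therefore has dimension at most $0$, $w$ and $2w$ for the infinite, half-infinite and finite chains, respectively.

*Zero modes.* Take the half-infinite chain. By Eq. (A2), the self-adjoint operator $PHP$ is invertible on $\mathcal Y$, with inverse of norm at most $1/\Delta$. It exchanges the sublattices, and so does its inverse. For any $\xi$ in the weak subspace at site 1, define

$$
\psi=\xi-(PHP)^{-1}H\xi .\tag{A3}
$$

This state lives on $A$ and satisfies $PH\psi=0$. Since $H\psi$ lives on $B$, it belongs to $\mathcal Y$, and hence $H\psi=0$. We obtain $w$ independent zero modes, which exhaust the gap. Each is determined by its weak component $\xi$ at site 1, and $\|\xi\|\le\|\psi\|\le(1+t_{\max}/\Delta)\|\xi\|$.

*Decay.* Multiply odd bonds by $e^{\lambda}$ and even bonds by $e^{-\lambda}$. The new chain satisfies Eq. (5) with $\Delta-2t_{\max}\sinh\lambda$ in place of $\Delta$. Its zero mode $\hat\psi$ with boundary component $\xi$ therefore has norm at most $K\|\xi\|$.

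Substitution in Eq. (1) shows that $e^{-\lambda(s-1)}\hat\psi_s$ is a zero mode of the original chain with the same $\xi$. It thus equals $\psi_s$, and $\|\psi_s\|\le Ke^{-\lambda(s-1)}\|\xi\|$.

*Finite chain.* Extend the chain to the right by repeating its last two bonds, which preserves Eq. (5). Truncating the zero modes at site $M$ gives a $w$-dimensional space of states on $A$ with

$$
\|H\psi\|=\|T_{M-1}\psi_{M-1}\|\le t_{\max}Ke^{-\lambda(M-2)}\|\psi\| .
$$

The square off-diagonal block of $H$ therefore has $w$ singular values no larger than $t_{\max}Ke^{-\lambda(M-2)}$. Each gives a pair of levels $\pm E$. This completes the proof of Result 1.

## Appendix B: Derivation of the worst-case gap

*At most one margin is positive at any point.* Margins with different $W$ exclude each other, by Result 1 applied to the zigzag at that point. The conditions $\Delta_1>0$ and $\tilde\Delta_1>0$ together would require

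$$
(u+u')^2-(v+v')^2<4uu'\sin^2l\phi<(v-v')^2-(u-u')^2 .
$$

This is impossible, because the left side minus the right side is $2(u^2-v^2+u'^2-v'^2)\ge0$.

*Case $\Delta_*>0$.* Result 1 gives the lower bound and the value of $W$. For $\tilde\Delta_1$, connectedness of $\mathcal P$ fixes the sign of $v-v'$, so one labeling serves at all sites.

Take a point of $\mathcal P$ where the positive margin is smallest, and form two zigzags with that angle:

- $Z_u$, with $(J_2,J_3,J_2',J_3')=(u,v,u',v')$;
- $Z_v$, with $(J_2,J_3,J_2',J_3')=(v,u,v',u')$.

By the mirror rule, each is equivalent to an admissible chain. Their Bloch blocks $T\pm T'$ at $k=0,\pi$ are Hermitian. Up to sign, $\Delta_0$ and $\Delta_2$ are eigenvalues of $T-T'$ for $Z_u$. Likewise, $\Delta_1$ and $\tilde\Delta_1$ are eigenvalues of $T+T'$ and $T-T'$, respectively, for $Z_v$. The bound is therefore attained.

*Case $\Delta_*=0$.* The four subsets of $\mathcal P$ on which a margin is positive are disjoint and relatively open. None is all of $\mathcal P$, by compactness. Since $\mathcal P$ is connected, it contains a point where all margins are nonpositive. At that point the determinants of $Z_u$ and $Z_v$ satisfy

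$$
\begin{aligned}
f_u(1)&=(u+u')^2-|v+v'e^{2il\phi}|^2\ge0, & f_u(-1)&=(u-u')^2-|v-v'e^{2il\phi}|^2\le0,\\
f_v(1)&=(v+v')^2-|u+u'e^{2il\phi}|^2\le0, & f_v(-1)&=(v-v')^2-|u-u'e^{2il\phi}|^2\le0 .
\end{aligned}
$$

If either zigzag is gapless, we are done. Otherwise all four inequalities are strict. The real polynomial $f_u$ then has an odd number of zeros in the unit disk and $f_v$ an even number, so $W_u\ne W_v$.

Form a zigzag with the couplings of $Z_u$ on bonds $b\le0$ and those of $Z_v$ on bonds $b\ge1$. It too is equivalent to an admissible chain. We use the Toeplitz index theorem: the off-diagonal block of a gapped half-infinite periodic chain is Fredholm, with index $-W$ [9].

Removing bond 0 is a finite-rank change and preserves the index. The right half has index $-W_v$. The left half has index $+W_u$, because the uncut $Z_u$ is invertible. The junction thus has index $W_u-W_v\ne0$ and carries an exact zero mode. This proves Result 2.

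## Appendix C: Derivation of the disordered phase diagram

Apply the mirror rule to every bond. The couplings $J_2$ and $J_3$ are exchanged, and the turns become $\phi+\epsilon_s$ or $\phi+\epsilon_s+\epsilon_{s-1}$ in the two ensembles. With $\eta_s=e^{2il\epsilon_s}$, the corresponding phase factors are

$$
\zeta_s=e^{2il\phi}\eta_s\qquad\text{or}\qquad\zeta_s=e^{2il\phi}\eta_s\eta_{s-1}.
$$

The $\eta_s$ are independent and follow the Poisson kernel of the unit disk at the point $r=e^{-2l\Gamma}$.

All $T_b$ are invertible, so $n_B=0$. On sublattice $A$, zero modes obey $\psi_{2j+1}=-T_{2j}^{-1}T_{2j-1}\psi_{2j-1}$. In frames aligned with the bonds, this step equals $e^\delta M_j$ up to a phase, where

$$
M_j=\begin{pmatrix}\zeta_{2j+1}&0\\0&1\end{pmatrix}L'^{-1}\begin{pmatrix}\zeta_{2j}&0\\0&1\end{pmatrix}L,\qquad 
L=\frac1{\sqrt q}\begin{pmatrix}J_3&J_2\\J_2&J_3\end{pmatrix},
$$

and $L'$ is the primed analog of $L$.

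The sequence $M_j$ is bounded, stationary and ergodic, with $|\det M_j|=1$. By Oseledets' theorem [16], the solutions almost surely grow at the rates $\delta\pm\gamma$, where

$$
\gamma=\lim_{j\to\infty}\frac1j\,\mathbb E\ln\|\Pi_j\|,\qquad \Pi_j=M_j\cdots M_1 .
$$

If neither rate vanishes, $-W$ is the number of negative rates, as in Ref. [9].

Now let the $\eta_s$ range over the closed unit disk. The form $|x_2|^2-|x_1|^2$ is preserved by $L$ and $L'$, and is not decreased by $\mathrm{diag}(\zeta,1)$. Denoting the entries of $\Pi_j$ by $h_{ab}$, we obtain

$$
|h_{21}z+h_{22}|^2-|h_{11}z+h_{12}|^2\ge1-|z|^2 .
$$

Setting $z=0$ gives $|h_{22}|\ge1$. The function $h_{21}z+h_{22}$ has no zero for $|z|<1$, so $|h_{21}|\le|h_{22}|$. Averaging over $|z|=1$ gives $|h_{11}|^2+|h_{12}|^2\le2|h_{22}|^2$. Hence

$$
1\le|h_{22}|\le\|\Pi_j\|\le2|h_{22}| .\tag{C1}
$$

The entry $h_{22}$ is a polynomial in the $\eta_s$ with no zero on the closed polydisk, so $\ln|h_{22}|$ is harmonic in each variable. By the Poisson formula, its average equals its value at $\eta_s=r$ for all $s$.

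At that point every $\zeta_s$ equals $\zeta=e^{-g+2il\phi}$, and all $M_j$ equal one matrix $\bar M$. Equation (C1) and Gelfand's formula show that $e^\gamma$ is the spectral radius of $\bar M$. Direct multiplication gives

$$
\mathrm{tr}\,\bar M=C(1+\zeta^2)-2S\zeta,\qquad\det\bar M=\zeta^2 .
$$

The eigenvalues are therefore $\zeta e^{\pm y}$, with $y$ as in Eq. (11), which proves that equation.

Finally, $W=-1$ when $\gamma>|\delta|$, that is, when $|\mathrm{Re}\,y|>g+|\delta|$. This means that $\cosh y$ lies outside the ellipse with semiaxes $\cosh(g+|\delta|)$ and $\sinh(g+|\delta|)$, which is Eq. (12). Inside the ellipse both rates have the sign of $\delta$. This proves Result 3.
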